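\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\title{Sturmian fibres and the Legendre constants of all $\alpha$-continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dajani, Kraaikamp and Sanderson obtained the natural extension of each of Nakada's $\alpha$-continued fraction maps, $0<\alpha\le1$, by inducing Ito's natural extension of the Farey tent map on a region defined by the parity of a hitting time. For $\alpha\le1/2$ we determine every component of every fibre of this region: the left endpoints are rational, and the right endpoints are coded by mechanical sequences of a single slope. This gives a formula for the Legendre constant at all remaining parameters; below $(3-\sqrt5)/2$ the constant was known only for $\alpha=1/n$. We also show that the invariant density is piecewise rational if and only if $\alpha\ge\sqrt2-1$, which disproves a conjecture of Carminati, Marmi, Profeti and Tiozzo. Below $(3-\sqrt5)/2$, neither the density nor any non-constant piece of the entropy function has a closed form.
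\end{abstract}

\maketitle

\section{Introduction}

In 1798, Legendre showed that a reduced fraction $p/q$ with $|x-p/q|<1/(2q^2)$ is a convergent of the regular continued fraction ({\sc rcf}) of $x$. In 1981, Nakada (\cite{N81}) placed the {\sc rcf} in a one-parameter family of algorithms, the \emph{$\alpha$-continued fractions} ($\alpha$-{\sc cf}s). For $0<\alpha\le1$ each of them has an invariant density, an entropy, and a \emph{Legendre constant} $L(\alpha)$ which takes over the role of $1/2$. All three are governed by a planar natural extension, whose domain is a finite union of rectangles for large $\alpha$ but is fractal for small $\alpha$. In 2025, Dajani, Kraaikamp and Sanderson (\cite{DKS}) proved that all of these natural extensions are induced from a single system, Ito's natural extension of the Farey tent map (\cite{I89}). Their inducing region $R$ is specified by the parity of a hitting time. They close with three open problems for which one needs to know what $R$ looks like. With $g=(\sqrt5-1)/2$, these are to compute $L(\alpha)$ for $\alpha<g^2$, to describe the invariant densities, and to describe the entropy for $\alpha<g^2$. In this article we make their theorem explicit and apply the result to all three problems.

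More precisely, we attach to each $\alpha\in(0,1/2]$ a real number $\sigma\ge3$, its \emph{slope}. The slope is rational on countably many parameter intervals of full total measure, and $[g^2,1/2]$ is the interval of slope $3$. Theorem \ref{thm:domain} lists the components of each vertical fibre of $R$. Their left endpoints are rational, and the expansions of their right endpoints end in mechanical (periodic or Sturmian) sequences of slope $\sigma$.

The main application is Theorem \ref{thm:legendre}, which gives $L(\alpha)$ for every $\alpha\in(0,1/2]$ and so, with Ito's values for $\alpha\ge1/2$ (\cite{I88}), for the whole family. On the interval of slope $p/q$, the function $L$ is a single M\"obius transformation with coefficients in a real quadratic field; at an irrational slope it is an explicit, rapidly convergent limit. It is continuous and strictly increasing on $(0,1/2]$. The best previous result, due to de Jonge and Kraaikamp (\cite{dJK}), covers $\alpha\ge g^2$ and the points $\alpha=1/n$. For the density and the entropy we obtain series, and we prove that these cannot be summed in closed form. The density is piecewise rational if and only if $\alpha\ge\sqrt2-1$, contrary to a conjecture of \cite{CMPT}, and it has a closed form on some interval if and only if $\alpha>g^2$ (Theorem \ref{thm:density}). The entropy has a closed form on a subinterval of $(0,g^2)$ only if it is constant there (Theorem \ref{thm:entropy}). `Closed form' is meant in a generous sense, which includes all elementary functions and allows for integration and for solving linear differential equations (Definition \ref{def:closed}).

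The closest earlier description of the domain is that of Kraaikamp, Schmidt and Steiner (Theorem 7 of \cite{KSS}), who write it as a union of rectangles indexed by a formal language. What we add is the maximal intervals in each fibre and the rotation which controls their endpoints. This rotation comes from a M\"obius analogue of the \emph{contracted rotations} studied in \cite{B93,LN}, and \S\ref{sec:slope} is modelled on that theory. Mechanical words also label the parameter intervals of a different family of continued fractions in \cite{CIT}.

Notation and earlier results are collected in \S\ref{sec:background}, and the fibres of $R$ are determined in \S\ref{sec:fibres}. In \S\ref{sec:max} we solve an extremal problem for mechanical sequences, which is the main step towards the Legendre constant. The three problems are taken up in \S\ref{sec:revisited}.

\section{Continued fractions and natural extensions}\label{sec:background}

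\subsection{Regular and backward continued fractions}

We write $\N=\{1,2,\dots\}$ and $\{t\}=t-\lfloor t\rfloor$. The Gauss map is $G(x)=\{1/x\}$, and $a(x):=\lfloor1/x\rfloor$. The {\sc rcf}-convergents $p_n/q_n$, $n\ge0$, of an irrational $x=[0;a_1,a_2,\dots]$ satisfy the classical identity
\begin{equation}\label{eq:theta}
q_n^2\left|x-\frac{p_n}{q_n}\right|=\left(\frac1{G^n(x)}+[0;a_n,\dots,a_1]\right)^{-1}.
\end{equation}
We also use finite and infinite backward continued fractions
\[\langle d_0,d_1,d_2,\dots\rangle:=d_0-\cfrac1{d_1-\cfrac1{d_2-\ddots}},\qquad d_j\in\Z,\quad d_j\ge3\ \text{ for } j\ge1.\]
For $d\ge3$, the map $s\mapsto1/(d-s)$ sends $[0,g^2]$ into itself, with derivative in $(0,g^4]$. Hence
\begin{enumerate}
\item[(B1)] $d_0-g^2\le\langle d_0,d_1,\dots\rangle\le d_0$;
\item[(B2)] infinite expansions are ordered lexicographically by their digits, or equivalently by the partial sums of their digits;
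\item[(B3)] two expansions which share $d_0,\dots,d_n$ differ by at most $g^{4n+2}$.
\end{enumerate}
Iterating the identity $1-[0;1,b+y]=1/(b+2-(1-y))$ gives
\begin{equation}\label{eq:convert}
[0;1,b_1,1,b_2,\dots]=1-\frac1{\langle b_1+2,b_2+2,\dots\rangle}.
\end{equation}

\subsection{Nakada's $\alpha$-continued fractions}\label{sec:alpha}

Let $0<\alpha\le1$. Nakada's map on $[\alpha-1,\alpha)$ is given by $G_\alpha(0)=0$ and $G_\alpha(X)=1/|X|-\lfloor1/|X|+1-\alpha\rfloor$. It has a unique absolutely continuous invariant probability measure $\rho_\alpha$ (\cite{LM}), whose density and entropy we denote by $f_\alpha$ and $h(G_\alpha)$. To expand an irrational $x$, put $\xi_0=x$, $\varepsilon_0=1$ and
\[\beta_n=\lfloor\xi_n+1-\alpha\rfloor,\qquad\varepsilon_{n+1}=\operatorname{sgn}(\xi_n-\beta_n),\qquad\xi_{n+1}=1/|\xi_n-\beta_n|.\]
The \emph{$\alpha$-convergents} $P_n/Q_n$, $n\ge0$, of $x$ are given by $(P_n,Q_n)=\beta_n(P_{n-1},Q_{n-1})+\varepsilon_n(P_{n-2},Q_{n-2})$, starting from $(P_{-2},Q_{-2})=(0,1)$ and $(P_{-1},Q_{-1})=(1,0)$. The \emph{Legendre constant} is
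\[L(\alpha):=\inf\left\{q^2|x-p/q|\ :\ x\in\R\setminus\Q,\ \text{$p/q$ is reduced and is not an $\alpha$-convergent of $x$}\right\}.\]

Ito computed $L$ on $[1/2,1]$ (\cite{I88}; see also \cite{K91}): it equals $\min\{\alpha/(1+g\alpha),1-\alpha\}$ on $[1/2,g]$ and $\alpha/(1+\alpha)$ on $[g,1]$. In 2011, Natsui (\cite{Nat}) proved that $L(\alpha)$ is always positive and computed it on $[\sqrt2-1,1/2)$. In 2018, de Jonge and Kraaikamp (\cite{dJK}) added $[g^2,\sqrt2-1)$ and the parameters $1/n$, whose natural extensions had been constructed by Luzzi and Marmi (\cite{LM}).

For $\alpha\ge\sqrt2-1$, the density $f_\alpha$ is a finite sum of terms $c/(X+c')$, each restricted to an interval (\cite{N81,MCM}; see \cite{LM}). On numerical evidence, Carminati, Marmi, Profeti and Tiozzo (\cite{CMPT}) conjectured that it has this form whenever the orbits of $\alpha$ and $\alpha-1$ match, which happens for almost every $\alpha$ (\cite{CT,KSS}). The entropy equals $\pi^2/(6\log(1+\max\{\alpha,g\}))$ for $\alpha\ge g^2$ (\cite{N81,MCM,KSS}). On $(0,g^2)$ it is continuous (\cite{KSS}), not monotone (\cite{NN}) and smaller than $h(G_{1/2})$ (\cite{N22}).

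\subsection{The inducing region}

It is convenient to replace the second coordinate $y'$ of \cite{I89,DKS} by $y=1/y'-1$. Ito's map and its invariant measure on $[0,1]\times[0,\infty)$ then read
\[\F(x,y)=\begin{cases}\left(\frac x{1-x},\,y+1\right),&x\le1/2,\\[2pt]\left(\frac{1-x}x,\,\frac1{1+y}\right),&x>1/2,\end{cases}\qquad\qquad d\bar\mu=\frac{dx\,dy}{(1+xy)^2}.\]
Second coordinates will always be irrational. The square $H:=(0,1)^2$ has measure $\log2$, and $\F$ induces on it the ergodic map $\G(x,y)=(G(x),1/(a(x)+y))$. For $z\in H$, let $k(z)$ be the least $j\ge1$ for which the first coordinate of $\G^{-j}(z)$ is less than $\alpha$; it is finite almost everywhere. Set
\[A:=\{z\in H: k(z)\text{ is odd}\},\qquad S:=\{(x,y)\in A: x\ge\alpha\},\]
\[R:=A\cup\{\F^j(x,y):(x,y)\in S,\ 1\le j<a(x)\}.\]
Our starting point is the following result, from \S7.3 and \S5.2 of \cite{DKS}.

\begin{thm}[Dajani--Kraaikamp--Sanderson, 2025 \cite{DKS}]\label{thm:DKS}
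Let $0<\alpha\le1$. The map induced by $\F$ on $R$, with the measure $\bar\mu/\bar\mu(R)$, is the natural extension of $(G_\alpha,\rho_\alpha)$. The factor map sends $(x,y)$ to $x$ if $x<\alpha$ and to $x-1$ otherwise. Moreover, $h(G_\alpha)=\pi^2/(6\bar\mu(R))$.
\end{thm}

The vertical fibres of $A$ and $R$ over $x\in(0,1)$ are related by
\begin{equation}\label{eq:Rx}
R_x=A_x\cup\bigcup_{1\le j\le1/\alpha-1/x}\left(j+A_{x/(1+jx)}\right).
\end{equation}

\section{The fibres of the inducing region}\label{sec:fibres}

From now on, unless another range is stated,
\[0<\alpha\le1/2\qquad\text{and}\qquad\tau:=1+1/\alpha\ge3.\]

\subsection{Admissible words}

For $x\in(0,1)$ and a word $w=b_1\cdots b_n$ over $\N$, put
\[x[w]:=[0;b_n,\dots,b_2,b_1+x]\qquad\text{and}\qquad\psi_w(y):=[0;b_1,\dots,b_{n-1},b_n+y];\]
for the empty word, $x[\varnothing]=x$ and $\psi_\varnothing(y)=y$. Call $w$ \emph{admissible} for $x$ if $x[v]\ge\alpha$ for every non-empty prefix $v$ of $w$. Thus $wb$ is admissible if and only if $w$ is admissible and $b\le m(x[w])$, where
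\[m(x):=\lfloor1/\alpha-x\rfloor\ge1.\]
If $y=[0;b_1,b_2,\dots]$, then $x[b_1\cdots b_j]$ is the first coordinate of $\G^{-j}(x,y)$. Hence $y\in A_x$ if and only if the digit sequence of $y$ has a longest admissible prefix, and this prefix has even length.

The \emph{greedy extension} of an admissible word $w$ is the admissible word $w^+$ obtained by appending the two digits $m(x[w])$ and $1$. Let $\W_x$ be the set of admissible words of even length, including $\varnothing$, which are not greedy extensions. Let $Z(x)$ be the number whose {\sc rcf}-digits are the limit of $\varnothing,\varnothing^+,\varnothing^{++},\dots$, and let
\[Y(x):=[0;1,b_1,1,b_2,\dots],\]
where each $b_j$ in turn is as large as admissibility allows. Note that
\begin{equation}\label{eq:ZY}
Z(x)=\frac1{m(x)+Y(x')},\qquad x':=\frac1{m(x)+x}.
\end{equation}

\begin{lem}\label{lem:components}
Let $x\in(0,1)$.
\begin{enumerate}
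\item[(i)] The fibre $A_x$ consists of the irrationals in the intervals $\big(\psi_w(0),\psi_w(Z(x[w]))\big)$, $w\in\W_x$, and these intervals have disjoint closures.
\item[(ii)] Their positive left endpoints are the rationals $[0;b_1,\dots,b_n]$ with $b_1\cdots b_n$ admissible and $b_n\ge2$. Each of these has a left neighbourhood disjoint from $A_x$.
\item[(iii)] We have $\sup A_x=Y(x)$, and $Y(x)$ is the largest irrational in $(0,1)$ all of whose prefixes are admissible.
\end{enumerate}
\end{lem}
\begin{proof}
For admissible $w$, the irrationals whose longest admissible prefix is $w$ are those in
\[J_w:=\psi_w\left(\left(0,\tfrac1{m(x[w])+1}\right)\right).\]
If $w$ has even length, then $\psi_w$ is increasing, and since $[0;m,1]=1/(m+1)$, the right endpoint of $J_w$ is the left endpoint of $J_{w^+}$. So $J_w,J_{w^+},J_{w^{++}},\dots$ fill the interval in (i), up to rational points. Every admissible word of even length lies on exactly one such chain starting in $\W_x$. The resulting intervals are disjoint, with rational left and irrational right endpoints, so their closures are disjoint as well.

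A non-empty word of even length belongs to $\W_x$ if and only if it is either an admissible word $vb$ with $b\ge2$, or of the form $v(b-1)1$ with $vb$ admissible and $b\ge2$. These are the two expansions of the rational $\psi_{vb}(0)$, and exactly one of them has even length. The other one, $\hat w$, is admissible too, and $J_{\hat w}$ is a left neighbourhood of this rational which misses $A_x$. This proves (ii).

An irrational $y\in(Y(x),1)$ first differs from $Y(x)$ by having a larger digit at an even position, so its longest admissible prefix has odd length. On the other hand, the intervals $J_w$, with $w$ running through the prefixes of $Y(x)$ of even length, accumulate at $Y(x)$. This proves (iii).
\end{proof}

The next lemma is a weak form of the constancy of fibres in Theorem 7 of \cite{KSS}.

\begin{lem}\label{lem:constant}
Every open subinterval of $(0,1)$ contains an open interval on which $R_x$ does not depend on $x$.
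\end{lem}
\begin{proof}
Let $\mathcal O$ be the set of points $G^n(\alpha)$ such that $G^j(\alpha)\ge\alpha$ for all $j<n$. It is finite or consists of irrationals with digits at most $1/\alpha$, so it is nowhere dense. If $w$ is admissible throughout an interval, and $wb$ is admissible at some but not all of its points, then $x[wb]=\alpha$ at some point $x$ of the interval, and so $x\in\mathcal O$. By induction on the length of $w$, the set of admissible words, and hence $A_x$, is constant on intervals avoiding $\mathcal O$. Now apply this to each of the finitely many terms of \eqref{eq:Rx}.
\end{proof}

\subsection{The slope of a parameter}\label{sec:slope}

It remains to find $Z$. For $\sigma\ge3$, $\theta\in\R$ and $j\in\Z$, define the \emph{mechanical sequences}
\[\omega_j(\theta):=\lfloor\theta+(j+1)\sigma\rfloor-\lfloor\theta+j\sigma\rfloor\qquad\text{and}\qquad e_j:=\lceil(j+1)\sigma\rceil-\lceil j\sigma\rceil,\]
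and put
\[T(\theta):=\langle\lfloor\theta+\sigma\rfloor,\omega_1(\theta),\omega_2(\theta),\dots\rangle.\]
A rational slope $\sigma=p/q$ is always written in lowest terms, and for irrational $\sigma$ we set $q:=\infty$. The first $j$ digits of $T(\theta)$ sum to $\lfloor\theta+j\sigma\rfloor$. By (B2) and (B3), $T$ is therefore non-decreasing, right-continuous, and continuous off $\Z-\sigma\N$. If $\sigma$ is irrational, $T$ is strictly increasing. If $\sigma=p/q$, it is strictly increasing on $\frac1q\Z$ and constant on each interval $[j/q,(j+1)/q)$. From the definition,
\begin{equation}\label{eq:T}
T(\theta+1)=T(\theta)+1\quad(\theta\in\R),\qquad T(\theta-\sigma)=-1/T(\theta)\quad(0\le\theta<1).
\end{equation}
Set
\[\tau^-(\sigma):=\lim_{\theta\uparrow1}T(\theta)=\langle e_0,e_1,\dots\rangle,\qquad\tau^+(\sigma):=T(1),\qquad I_\sigma:=[\tau^-(\sigma),\tau^+(\sigma)].\]

\begin{lem}\label{lem:partition}
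The sets $I_\sigma$, $\sigma\ge3$, partition $[g^{-2},\infty)$ and are ordered by $\sigma$. The set $I_\sigma$ is a single point exactly when $\sigma$ is irrational, and these points form a Lebesgue null set.
\end{lem}
\begin{proof}
The first $j\ge1$ digits of $\tau^-(\sigma)$ and of $\tau^+(\sigma)$ sum to $\lceil j\sigma\rceil$ and $\lfloor j\sigma\rfloor+1$, respectively. By (B2) and (B3), $\tau^-$ is strictly increasing and left-continuous, its right limit at $\sigma$ is $\tau^+(\sigma)$, and it jumps exactly at the rationals. It is unbounded, and $\tau^-(3)=g^{-2}$. Lastly, the numbers with digits in $\{N,N+1\}$ are covered by $2^{n+1}$ intervals of length $g^{4n+2}$, and $2g^4<1$.
\end{proof}

\begin{defn}\label{def:slope}
The \emph{slope} of $\alpha$ is the number $\sigma$ for which $\tau=1+1/\alpha\in I_\sigma$. The \emph{tails} of $\tau$ are
\[\tau_0:=\tau,\qquad\tau_n:=\frac1{e_{n-1}-\tau_{n-1}},\quad1\le n<q.\]
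\end{defn}

For irrational $\sigma$ we have $\tau_n=\langle e_n,e_{n+1},\dots\rangle$. For $\sigma=p/q$, the expansions of both endpoints of $I_\sigma$ begin with $e_0,\dots,e_{q-2}$. So each $\tau_n$ is an increasing M\"obius function of $\tau\in I_\sigma$, with values at least $g^{-2}$. The derivatives satisfy $\tau_n'=\tau_n^2\tau_{n-1}'$, whence
\begin{equation}\label{eq:deriv}
1=\tau_0'<\tau_1'<\dots<\tau_{q-1}'\qquad\text{on }I_\sigma.
\end{equation}

We define a function $\ell:D\to\R$ as follows. If $\sigma$ is irrational, let $D:=\R$ and $\ell:=T$. If $\sigma=p/q$, let $D:=\frac1q\Z$. The points $\theta_n:=n\sigma-\lceil n\sigma\rceil+1$, $0\le n<q$, then run through $D\cap(0,1]$, and we put
\[\ell(\theta_n+j):=\tau_n+j,\qquad j\in\Z.\]
In both cases $\ell(\theta+1)=\ell(\theta)+1$ and $\ell(1)=\tau$. Finally, let
\[\phi(t):=\min\{\theta\in D:\ell(\theta)\ge t\},\qquad t\in\R.\]

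\begin{lem}\label{lem:conj}
The function $\ell$ is strictly increasing, and $\phi(t+1)=\phi(t)+1$ for all $t$. For $\tau-1<t\le\tau$ we have $0<\phi(t)\le1$ and $\phi(-1/t)=\phi(t)-\sigma$.
\end{lem}
\begin{proof}
We first show that $\ell$ is strictly increasing and that
\begin{equation}\label{eq:ell}
\ell(\theta-\sigma)=-\frac1{\ell(\theta)}\quad(\theta\in D\cap(0,1)),\qquad\ell(-\sigma)\le-\frac1{\tau-1},\qquad\ell(1-\sigma)\ge-\frac1\tau.
\end{equation}
For irrational $\sigma$ this follows from \eqref{eq:T}, on letting $\theta\uparrow1$ for the last inequality.

Let $\sigma=p/q$. The identity in \eqref{eq:ell} is the recursion for the tails, because $\theta_n-\sigma=\theta_{n-1}-e_{n-1}$. Together with $\ell(\theta+1)=\ell(\theta)+1$, it determines $\ell$ from $\ell(1)$. Comparing with \eqref{eq:T}, we find that $\ell(\theta)=T(\theta)$ if $\tau=\tau^+(\sigma)$, and that $\ell(\theta)=T(\theta-1/q)$ if $\tau=\tau^-(\sigma)$. For $\tau$ in between, \eqref{eq:deriv} gives $T(\theta-1/q)<\ell(\theta)<T(\theta)$. In each case $\ell$ is strictly increasing. By \eqref{eq:deriv} again, $\ell(-\sigma)+1/(\tau-1)$ and $\ell(1-\sigma)+1/\tau$ are increasing functions of $\tau\in I_\sigma$. By \eqref{eq:T}, the first vanishes at $\tau^+(\sigma)$ and the second at $\tau^-(\sigma)$. This proves \eqref{eq:ell}.

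Only the last assertion of the lemma is not yet clear. Let $\tau-1<t\le\tau$ and $\theta\in D$, and consider the inequalities $\ell(\theta)\ge t$ and $\ell(\theta-\sigma)\ge-1/t$. By \eqref{eq:ell}, both fail if $\theta\le0$, both hold if $\theta\ge1$, and they are equivalent if $0<\theta<1$. Hence $\phi(-1/t)=\phi(t)-\sigma$.
\end{proof}

\subsection{An explicit natural extension}

We can now sharpen Theorem \ref{thm:DKS}.

\begin{thm}\label{thm:domain}
Let $\alpha\in(0,1/2]$ have slope $\sigma$. The natural extension of $G_\alpha$ is induced by $\F$ on the region $R$ whose fibre over $x\in(0,1)$ consists of the irrationals in the intervals
\begin{equation}\label{eq:components}
\Big(j+\psi_w(0),\ j+\psi_w\big(Z(\xi[w])\big)\Big),\qquad0\le j\le\max\left\{0,\frac1\alpha-\frac1x\right\},\quad\xi=\frac x{1+jx},\quad w\in\W_\xi.
\end{equation}
These intervals have disjoint closures, and for every $x\in(0,1)$,
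\begin{equation}\label{eq:Z}
Z(x)=[0;m(x),1,\omega_0(\theta)-2,1,\omega_1(\theta)-2,1,\dots],\qquad\theta=1-\phi(1+m(x)+x).
\end{equation}
If $t=1+1/x$ lies in $(\tau-1,\tau]$, then
\begin{equation}\label{eq:Y}
Y(x)=1-\frac1{T(1-\phi(t))}.
\end{equation}
In particular, the right endpoints in all fibres are $\mathrm{GL}_2\Z$-equivalent to one quadratic irrational if $\sigma$ is rational, and none of them is quadratic otherwise.
\end{thm}
\begin{proof}
The statements on \eqref{eq:components} follow from Theorem \ref{thm:DKS}, Equation \eqref{eq:Rx} and Lemma \ref{lem:components}, since $Y<1$. To prove \eqref{eq:Y}, write $Y(x)=[0;1,b_1,1,b_2,\dots]$ and $t_j:=1+1/x[1b_1\cdots1b_j]$. Then $t_0=t$ and
\[t_j=b_j+2-1/t_{j-1},\]
and the maximality of $b_j$ says that $\tau-1<t_j\le\tau$. By Lemma \ref{lem:conj}, the numbers $\vartheta_j:=1-\phi(t_j)$ lie in $[0,1)$ and satisfy $\vartheta_j=\vartheta_{j-1}+\sigma-(b_j+2)$. Hence $b_j+2=\lfloor\vartheta_{j-1}+\sigma\rfloor=\omega_{j-1}(\vartheta_0)$, and \eqref{eq:convert} gives \eqref{eq:Y}. Equation \eqref{eq:Z} now follows from \eqref{eq:ZY}, as $1+1/x'=1+m(x)+x\in(\tau-1,\tau]$. Lastly, for rational $\sigma$ the sequences $\omega(\theta)$ are shifts of one periodic sequence, while for irrational $\sigma$ they have irrational mean and are not eventually periodic.
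\end{proof}

We call the intervals \eqref{eq:components} the \emph{components} of $R_x$.

\section{Maximising over mechanical sequences}\label{sec:max}

The Legendre constant will lead us to the quantities
\[\lambda(\theta):=\omega_0(\theta)-\frac1{\langle\omega_1(\theta),\omega_2(\theta),\dots\rangle}-\frac1{\langle\omega_{-1}(\theta),\omega_{-2}(\theta),\dots\rangle}\qquad\text{and}\qquad\Lambda(\sigma):=\sup_{\theta\in\R}\lambda(\theta).\]
A similar problem occurs in Markoff's theory, for {\sc rcf}s built from mechanical sequences with doubled letters (\cite{Reu,Yas}). There both tails can be optimised at once. Here a better future forces a worse past, and the two must be balanced.

Call $\theta$ \emph{generic} if $\theta\notin\Z+\sigma\Z$. The function $\lambda$ is $1$-periodic and right-continuous, so its supremum over an open interval may be taken over generic points. For generic $\theta$ we have $\omega_j(-\theta-\sigma)=\omega_{-j}(\theta)$, and therefore
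\begin{equation}\label{eq:reflect}
\lambda(\theta)=\lambda(-\theta-\sigma)=T(\theta)+T(1-\theta-\sigma).
\end{equation}
Throughout this section, $N:=\lfloor\sigma\rfloor\ge3$, so that all digits $\omega_j(\theta)$ lie in $\{N,N+1\}$.

\subsection{Comparing two sequences}

The \emph{continuant} $K(d_1,\dots,d_k):=\prod_{j=1}^k\langle d_j,\dots,d_k\rangle$ is the determinant of the tridiagonal matrix with diagonal $d_1,\dots,d_k$ and off-diagonal entries $1$. It is invariant under reversal. For words $u,v$ and digits $d,d'$, expansion of this determinant gives
\begin{equation}\label{eq:cont}
K(u,d)=K(u)(d-\gamma),\qquad K(u,d,d',v)=K(u)K(v)\big((d-\gamma)(d'-\gamma')-1\big).
\end{equation}
Here $\gamma=1/\langle\tilde u\rangle$, with $\tilde u$ the reversal of $u$, and $\gamma'=1/\langle v\rangle$; for an empty word these are read as $0$.

\begin{lem}\label{lem:cont}
For each $k\ge0$, any two values of $\theta\mapsto K(\omega_0(\theta),\dots,\omega_{k-1}(\theta))$ have ratio at most $3/2$.
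\end{lem}
\begin{proof}
Let $k\ge1$. Every block occurs at a generic $\theta$, where it survives small changes of $\sigma$, so we may assume that $\sigma$ is irrational. Our function is then a step function on $\R/\Z$, with jumps at the distinct points $-j\sigma$, $0\le j\le k$. It suffices to bound the product of the factors by which it increases as $\theta$ runs once around the circle.

As $\theta$ passes $-j\sigma$, the pair $(\omega_{j-1},\omega_j)$ changes from $(N,N+1)$ to $(N+1,N)$. The other digits at this point are
\[\omega_{j+i}=\omega_{j-1-i}=c_i:=\lfloor(i+1)\sigma\rfloor-\lfloor i\sigma\rfloor,\qquad i\ge1.\]
Put $\gamma_0:=0$ and $\gamma_l:=1/\langle c_1,\dots,c_l\rangle$. This sequence is increasing, so (B3) gives $\gamma_{l'}-\gamma_l\le g^{4l+2}$ for all $l,l'\ge0$. We now apply \eqref{eq:cont}. At $j=0$ the continuant decreases. At $j=k$ it is multiplied by $1+1/(N-\gamma_{k-1})\le1+g^2$. At $0<j<k$ it is multiplied by
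\[1+\frac{\gamma_{j-1}-\gamma_l}{(N-\gamma_{j-1})(N+1-\gamma_l)-1}\le1+\frac{g^{4l+2}}8,\qquad l=k-1-j,\]
since $(3-g^2)(4-g^2)-1>8$. As $\sum_{l\ge0}g^{4l+2}=1/\sqrt5$, the product of the increases is at most $(1+g^2)\exp\big(1/(8\sqrt5)\big)<3/2$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $k\ge0$. If $\omega_j(\theta)=\omega_j(\theta')$ for $-k\le j<k$ and $\omega_k(\theta)>\omega_k(\theta')$, then $\lambda(\theta)>\lambda(\theta')$.
\end{lem}
\begin{proof}
Put $t_j:=\langle\omega_j,\omega_{j+1},\dots\rangle$ and $u_j:=\langle\omega_{-j},\omega_{-j-1},\dots\rangle$, evaluated at $\theta$, and let primes denote the values at $\theta'$. Then $\lambda(\theta)=t_0-1/u_1$. All of these tails lie in $[N-g^2,N+1]$, so their reciprocals differ by at most $g^2-1/4<1/7$. Consequently,
\[t_0-t_0'=\frac{t_k-t_k'}{\prod_{j=1}^kt_jt_j'}>\frac{6/7}{\prod_{j=1}^kt_jt_j'}\qquad\text{and}\qquad\left|\frac1{u_1}-\frac1{u_1'}\right|=\frac{|1/u_{k+1}-1/u_{k+1}'|}{\prod_{j=1}^ku_ju_j'}<\frac{1/7}{\prod_{j=1}^ku_ju_j'}.\]
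For $k\ge1$ we have $t_1\cdots t_k=K(\omega_1,\dots,\omega_k)-K(\omega_1,\dots,\omega_{k-1})/t_{k+1}$. So the ratio of $t_1\cdots t_k$ to $K(\omega_1,\dots,\omega_k)$ lies between $1-g^4>3/4$ and $1$, and the same holds for $u_1\cdots u_k$ and $K(\omega_{-k},\dots,\omega_{-1})$. By Lemma \ref{lem:cont}, $t_1\cdots t_k\le2u_1\cdots u_k$, and likewise with primes. Since $6/7>4/7$, the claim follows.
\end{proof}

\subsection{Locating the maximum}

\begin{defn}\label{def:records}
Put $s_0:=1$. As long as $\delta_i:=\{s_i\sigma\}$ is positive, let $s_{i+1}$ be the least positive integer with $\{s_{i+1}\sigma\}<\delta_i$. Put
\[n_0:=0\qquad\text{and}\qquad n_{i+1}:=s_i-1-n_i.\]
\end{defn}

The $s_i$ are the denominators of the best approximations of $\sigma$ from below. For $\sigma=p/q$ the sequence ends with $s_r=q$ for some $r\ge0$, and if $q>1$, then $\delta_{r-1}=1/q$. For irrational $\sigma$ it is infinite, and $n_i\to\infty$ because $n_{i+2}-n_i=s_{i+1}-s_i>0$.

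\begin{prop}\label{prop:max}
If $\delta_i>0$, then $0\le n_i\le n_{i+1}$, and
\begin{equation}\label{eq:max}
\Lambda(\sigma)=\sup_{0<\epsilon<\delta_i}\lambda(n_i\sigma-\epsilon)=\sup_{0<\epsilon<\delta_i}\lambda(n_{i+1}\sigma-\epsilon).
\end{equation}
\end{prop}
\begin{proof}
For $0<\epsilon<\delta_i$, the integer $\lfloor l\sigma-\epsilon\rfloor$ depends on $\epsilon$ only if $l$ belongs to
\[C_i:=\{l\in\Z:0<\{l\sigma\}<\delta_i\},\]
and in that case it drops by one as $\epsilon$ passes $\{l\sigma\}$. The set $C_i$ is invariant under $l\mapsto s_i-l$. If $\delta_{i+1}>0$, its least positive element is $s_{i+1}$, and so its largest negative element is $s_i-s_{i+1}$. Since the sets $C_i$ decrease, the differences $s_{i+1}-s_i$ are non-decreasing as long as $\delta_{i+1}>0$. The numbers $\Delta_i:=n_{i+1}-n_i$ satisfy $\Delta_0=0$ and $\Delta_i+\Delta_{i+1}=s_{i+1}-s_i$. Hence $\Delta_1>0$, and $\Delta_{i+2}\ge\Delta_i$ if $\delta_{i+2}>0$. This proves the first assertion.

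As $n_i+n_{i+1}+1=s_i$, Equation \eqref{eq:reflect} gives
\begin{equation}\label{eq:reflect2}
\lambda(n_i\sigma-\epsilon)=\lambda\big(n_{i+1}\sigma-(\delta_i-\epsilon)\big)
\end{equation}
for generic $\epsilon$, so the two suprema in \eqref{eq:max} agree. We show by induction that they equal $\Lambda(\sigma)$. For $i=0$ this follows from Lemma \ref{lem:compare} with $k=0$, since $\omega_0(\theta)=N+1$ exactly when $\theta\in[-\delta_0,0)+\Z$.

Assume \eqref{eq:max} for $i$, and let $\delta_{i+1}>0$. Write $n:=n_{i+1}$ and $k:=n_{i+2}$. Given a generic $\epsilon\in(\delta_{i+1},\delta_i)$, we must find $\epsilon'\in(0,\delta_{i+1})$ with $\lambda(n\sigma-\epsilon')\ge\lambda(n\sigma-\epsilon)$. The digits $\omega_j(n\sigma-\epsilon)$, $|j|\le k$, are the successive differences of $\lfloor l\sigma-\epsilon\rfloor$ for
\[s_i-s_{i+1}+\Delta_i=n-k\le l\le n+k+1=s_{i+1}.\]
If $\Delta_i>0$, the only element of $C_i$ in this range is $s_{i+1}$. Replacing $\epsilon$ by any $\epsilon'\in(0,\delta_{i+1})$ then raises the digit at $j=k$ and preserves those at $-k\le j<k$, so Lemma \ref{lem:compare} applies. If $\Delta_i=0$, the range also contains $s_i-s_{i+1}\in C_i$, whose term drops at $\delta_i-\delta_{i+1}$. For $\epsilon<\delta_i-\delta_{i+1}$, the same argument works. For $\epsilon>\delta_i-\delta_{i+1}$, take $\epsilon'=\delta_i-\epsilon$ and use \eqref{eq:reflect2} with $n_i=n_{i+1}$.
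\end{proof}

\section{Legendre constants, densities and entropy}\label{sec:revisited}

\subsection{The Legendre constant, revisited}

We first determine which {\sc rcf}-convergents the $\alpha$-{\sc cf} omits. This is a version of the usual conversion between the two expansions (cf.\ \S4 of \cite{KSS} and \S7.3 of \cite{DKS}); we give a proof because it is needed for every irrational $x$. A \emph{run} is a maximal set of consecutive indices $n$ for which $G^n(x)\ge\alpha$.

\begin{lem}\label{lem:omit}
Let $x\in(0,1)$ be irrational and $n\ge0$. Then $p_n/q_n$ fails to be an $\alpha$-convergent of $x$ if and only if $n$ is the first, third, fifth, \dots\ element of a run.
\end{lem}
\begin{proof}
The algorithm of \S\ref{sec:alpha} acts on triples $(\mathbf v,\mathbf w,\xi)\in\Z^2\times\Z^2\times\R$. With $\beta=\lfloor\xi+1-\alpha\rfloor$, it outputs the convergent $\beta\mathbf v+\mathbf w$ and moves to $(\beta\mathbf v+\mathbf w,\operatorname{sgn}(\xi-\beta)\mathbf v,1/|\xi-\beta|)$. Neither the output nor the next triple changes if $(\mathbf w,\xi)$ is replaced by $(\mathbf w+j\mathbf v,\xi-j)$ with $j\in\Z$, and we identify triples related in this way. Put $\mathbf c_{-1}:=(1,0)$, $\mathbf c_n:=(p_n,q_n)$ and $\Sigma_n:=(\mathbf c_{n-1},\mathbf c_n,G^n(x))$. The algorithm starts at $\Sigma_0$.

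If $G^n(x)<\alpha$, then from $\Sigma_n$ it outputs $\mathbf c_n$ and moves to $(\mathbf c_n,\mathbf c_{n-1},1/G^n(x))=\Sigma_{n+1}$. Next, from a triple $(\mathbf v,\mathbf c_n,1/\zeta)$ with $1<\zeta\le1/\alpha$, it outputs $\mathbf v+\mathbf c_n$ and moves to
\[\left(\mathbf v+\mathbf c_n,-\mathbf v,\tfrac\zeta{\zeta-1}\right)=\left(\mathbf v+\mathbf c_n,\mathbf c_n,\tfrac1{\zeta-1}\right).\]
If $G^n(x)\ge\alpha$, this applies $a_{n+1}$ times in a row, starting from $\Sigma_n$. The outputs are the mediants $\mathbf c_{n-1}+j\mathbf c_n$, $1\le j<a_{n+1}$, followed by $\mathbf c_{n+1}$, and we arrive at $(\mathbf c_{n+1},\mathbf c_n,1/G^{n+1}(x))=\Sigma_{n+2}$. As mediants are not {\sc rcf}-convergents, the lemma follows.
\end{proof}

\begin{lem}\label{lem:sup}
We have
\[\frac1{L(\alpha)}=\sup_{\xi\in[\alpha,1)\setminus\Q}\left(\frac1\xi+Y(\xi)\right)=\sup_{\theta\in D\cap(0,1]}\left(\ell(\theta)-\frac1{T(1-\theta)}\right).\]
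\end{lem}
\begin{proof}
Denote the first supremum by $M$. Since $Y>1/2$, we have $M\ge\tau-1/2>2$. By translation it is enough to consider $x\in(0,1)$ in the definition of $L(\alpha)$. Fractions other than {\sc rcf}-convergents have $q^2|x-p/q|\ge1/2>1/M$, by Legendre's theorem.

Suppose that $p_n/q_n$ is omitted. By Lemma \ref{lem:omit}, $\xi:=G^n(x)\ge\alpha$, and the longest prefix of $a_n\cdots a_1$ which is admissible for $\xi$ has even length. Thus $[0;a_n,\dots,a_1,b,b,\dots]\in A_\xi$ for all large $b$, and so $[0;a_n,\dots,a_1]\le Y(\xi)$. By \eqref{eq:theta}, $L(\alpha)\ge1/M$. Conversely, given an irrational $\xi\in[\alpha,1)$, let $w$ consist of the first $2j$ digits of $Y(\xi)$, and take $x=\xi[w]$. Then $0,1,\dots,2j$ lie in one run, so $p_{2j}/q_{2j}$ is omitted. Letting $j\to\infty$ in \eqref{eq:theta} gives $L(\alpha)\le1/(1/\xi+Y(\xi))$. This proves the first equality.

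Put $t=1+1/\xi$. If $t\le\tau-1$, then $1/\xi+Y(\xi)<\tau-1$, so these $\xi$ can be ignored. For $t\in(\tau-1,\tau]$, Equation \eqref{eq:Y} gives $1/\xi+Y(\xi)=t-1/T(1-\phi(t))$. Since $t\le\ell(\phi(t))$, the second supremum is at least $M$. For the reverse inequality, let an irrational $t$ increase to $\ell(\theta)$ and use $\phi(t)\le\theta$.
\end{proof}

For $0\le n<q$, put
\[\lambda_n(\tau):=\tau_n-\frac1{\langle e_{n-1},e_{n-2},e_{n-3},\dots\rangle}.\]
For rational $\sigma$, the expansion in the denominator is purely periodic, and $\lambda_n$ is a M\"obius function on $I_\sigma$.

\begin{thm}\label{thm:legendre}
Let $\alpha\in(0,1/2]$ have slope $\sigma$, let $\tau=1+1/\alpha$, and let $s_i$ and $n_i$ be as in Definition \ref{def:records}. Then
\[\frac1{L(\alpha)}=\begin{cases}\lambda_{n_r}(\tau)&\text{if $\sigma=p/q$ and $s_r=q$},\\[2pt]\displaystyle\lim_{i\to\infty}\lambda_{n_i}(\tau)&\text{if $\sigma$ is irrational}.\end{cases}\]
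In the second case, the $i^{\text{th}}$ term is within $2g^{4n_i+2}$ of the limit.
\end{thm}
\begin{proof}
Suppose first that $\sigma$ is irrational. By Lemma \ref{lem:sup} and \eqref{eq:T}, $1/L(\alpha)$ is the supremum of the $1$-periodic function $T(\theta)+T(1-\theta-\sigma)$. Each of its two terms is everywhere continuous from one side. Their discontinuities lie in the disjoint sets $\Z-\sigma\N$ and $\Z+\sigma(\N\cup\{0\})$. So every value of the sum is a limit of values at generic points, and \eqref{eq:reflect} gives $1/L(\alpha)=\Lambda(\sigma)$. For $0<\epsilon<\delta_i$ and $0\le l\le s_i$, we have $\lfloor l\sigma-\epsilon\rfloor=\lceil l\sigma\rceil-1$. Since $2n_i+1\le s_i$, it follows that
\begin{equation}\label{eq:window}
\omega_j(n_i\sigma-\epsilon)=e_{n_i+j},\qquad|j|\le n_i.
\end{equation}
Proposition \ref{prop:max} and (B3) now give $|\Lambda(\sigma)-\lambda_{n_i}(\tau)|\le2g^{4n_i+2}$.

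Next let $\sigma=p/q$, and write $\tau^\pm=\tau^\pm(\sigma)$. As $\omega_j(1-\theta_n)=\omega_j(-n\sigma)=e_{n-1-j}$, Lemma \ref{lem:sup} reads
\[1/L(\alpha)=\max_{0\le n<q}\lambda_n(\tau).\]
We have $0\le n_r<q$; for $q>1$ this follows from Proposition \ref{prop:max} with $i=r-1$. By \eqref{eq:deriv}, each difference $\lambda_{n_r}-\lambda_n$ is monotone on $I_\sigma$. It therefore suffices to show that it is non-negative at both endpoints.

For $0<\epsilon<1/q$, we have $\lfloor l\sigma-\epsilon\rfloor=\lceil l\sigma\rceil-1$ for all $l\in\Z$, and so $\lambda(n\sigma-\epsilon)=\lambda_n(\tau^-)$. Proposition \ref{prop:max} with $i=r-1$ gives
\begin{equation}\label{eq:left}
\lambda_n(\tau^-)\le\Lambda(\sigma)=\lambda_{n_r}(\tau^-);
\end{equation}
for $q=1$ this is trivial.

For the right endpoint, let $\sigma'\downarrow\sigma$. When $\sigma'$ is close to $\sigma$, it has the same $s_0,\dots,s_r$ as $\sigma$, and its value of $\delta_r$ is $\delta':=q(\sigma'-\sigma)>0$. For each fixed $l$, once $\sigma'$ is close enough to $\sigma$, we have for all $\epsilon\in(0,\delta')$ that
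\[\lfloor l\sigma'-\epsilon\rfloor=\begin{cases}\lfloor l\sigma\rfloor,&l>0,\\\lceil l\sigma\rceil-1,&l\le0.\end{cases}\]
The successive differences of the right-hand side are $e_j$ at the positions $j<q-1$, and they are the digits of $\tau^+$ at the positions $j\ge0$. Hence for $0\le n<q$, the value $\lambda(n\sigma'-\epsilon)$, computed with slope $\sigma'$, tends to $\lambda_n(\tau^+)$ uniformly in $\epsilon\in(0,\delta')$. Proposition \ref{prop:max}, applied to $\sigma'$ with $i=r$, gives
\begin{equation}\label{eq:right}
\lambda_n(\tau^+)\le\lim_{\sigma'\downarrow\sigma}\Lambda(\sigma')=\lambda_{n_r}(\tau^+),
\end{equation}
which completes the proof.
\end{proof}

\begin{cor}
The function $L$ is continuous and strictly increasing on $(0,1/2]$.
\end{cor}
\begin{proof}
Regard $M=1/L$ as a function of $\tau\ge3$. Admissible words remain admissible as $\alpha$ decreases, so $M$ is non-decreasing by Lemmas \ref{lem:components}(iii) and \ref{lem:sup}. It is continuous and strictly increasing on each interval of rational slope, and the union of these intervals is dense. It remains to exclude a jump from the left at $\tau^-(\sigma)$, $\sigma>3$, and from the right at $\tau^+(\sigma)$, $\sigma\ge3$.

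The proof above shows that $M(\tau^-(\sigma))=\Lambda(\sigma)$ for all $\sigma>3$; see \eqref{eq:left}. If $\theta$ is generic for $\sigma$, then $\lambda(\theta)$ depends continuously on the slope at $\sigma$. Hence $\Lambda$ is lower semicontinuous, which excludes jumps from the left. Jumps from the right are excluded by \eqref{eq:right} if $\sigma$ is rational. If $\sigma$ is irrational, then $s_0,\dots,s_i$ and the digits in \eqref{eq:window} are constant near $\sigma$, so $\Lambda$ is continuous at $\sigma$ by Proposition \ref{prop:max} and (B3).
\end{proof}

\begin{eg}
Let $\sigma=N\ge3$ be an integer and $\eta=(N+\sqrt{N^2-4})/2$. Then $I_N=[\eta,\eta+1]$, and
\[\frac1{L(\alpha)}=\frac1\alpha+1-\frac1\eta,\qquad\frac1\eta\le\alpha\le\min\left\{\frac1{\eta-1},\frac12\right\}.\]
The case $N=3$ is the interval $[g^2,1/2]$, and the parameter $1/(N-1)$ has slope $N$. So the integer slopes already contain all of the previously known values in $(0,1/2]$.

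For $\sigma=7/2$ we have $(s_0,s_1)=(1,2)$ and $n_1=0$, so
\[\frac1{L(\alpha)}=\frac1\alpha+\frac{2\sqrt6-3}3,\qquad\frac{6-2\sqrt6}3\le\alpha\le\frac{2\sqrt6-3}5.\]
For $\sigma=11/3$ the sequence $(e_j)$ has period $4,4,3$, while $(s_0,s_1,s_2)=(1,2,3)$ and $n_2=1$. Thus
\[\frac1{L(\alpha)}=\frac\alpha{3\alpha-1}-\frac{43-\sqrt{1365}}{22},\qquad0.36609\ldots\le\alpha\le0.36699\ldots.\]
\end{eg}

\begin{remark}
The \emph{Lenstra constant} is the largest $c$ such that the almost sure limiting distribution function of $Q_n^2|x-P_n/Q_n|$ is linear on $[0,c]$. Nakada (\cite{N10}) proved that for $\alpha$-{\sc cf}s it equals the Legendre constant, so Theorem \ref{thm:legendre} determines it as well.
\end{remark}

\subsection{The invariant density, revisited}

For a fibre $B=A_x$ or $B=R_x$, with components $(u,v)$, put
\[\Phi_B(z):=\int_B\frac{dy}{(1+zy)^2}=\sum_{(u,v)}\left(\frac v{1+vz}-\frac u{1+uz}\right).\]
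This function is holomorphic on $\mathbb C\setminus(-\infty,0]$. By Theorem \ref{thm:DKS}, for almost every $X\in[\alpha-1,\alpha)$,
\begin{equation}\label{eq:density}
f_\alpha(X)=\frac{\Phi_{R_x}(x)}{\bar\mu(R)},\qquad x=\{X\},
\end{equation}
and Theorem \ref{thm:domain} lists the terms of this series. To decide whether the series can be summed, we use a notion due to Khovanskii (\cite{Kh}).

\begin{defn}\label{def:closed}
A point of the Riemann sphere is \emph{singular} for an analytic germ if it is the end of a path such that the germ can be continued along every proper initial part of the path, but not along all of it. A multivalued analytic function with at most countably many singular points is an \emph{$\mathcal S$-function}. We say that a real function has a \emph{closed form} on an open interval if it agrees almost everywhere on that interval with an analytic branch of an $\mathcal S$-function.
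\end{defn}

Every function meromorphic on $\mathbb C$ is an $\mathcal S$-function. By Khovanskii's stability theorem (\cite{Kh}), the class of $\mathcal S$-functions is closed under arithmetic operations, composition, differentiation, integration, and solving algebraic equations and linear differential equations.

\begin{lem}\label{lem:sing}
Let $B=A_x$ or $B=R_x$. If $\alpha<\sqrt2-1$ and $x$ is sufficiently close to $\alpha$, then $\Phi_B$ has infinitely many singular points. If $\alpha\le g^2$, then it has uncountably many, for every $x\in(0,1)$.
\end{lem}
\begin{proof}
Let $u>0$ be the left endpoint of a component of $A_x$. By Lemma \ref{lem:components}(ii), near $u$ the set $B$ consists of the irrationals to the right of $u$. So $\Phi_B(z)+u/(1+uz)$ is bounded near $-1/u$. Consequently, if $y$ is such an endpoint or a limit of such endpoints, then $\Phi_B$ is unbounded on every upper half-disc centred at $-1/y$, and $-1/y$ is singular.

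The condition $\alpha<\sqrt2-1$ implies that $\max\{x,1/(2+x)\}<1/\alpha-2$ at $x=\alpha$, and hence for all $x$ near $\alpha$. Each of the points $x[22\cdots2]$ lies between $x$ and $1/(2+x)$, so all words $22\cdots2$ are admissible. By Lemma \ref{lem:components}(ii) they give infinitely many left endpoints.

Now let $\alpha\le g^2$, that is, $1/\alpha\ge2+g$. If $x\le g$, then both of the words $2$ and $11$ are admissible for $x$, and both lead to a point which is again at most $g$. So every concatenation of these two blocks is admissible. If $x>g$, the same holds after an initial digit $1$. There are uncountably many infinite concatenations containing infinitely many $2$s, and each of them is the expansion of a limit of left endpoints.
\end{proof}

\begin{thm}\label{thm:density}
Let $0<\alpha\le1$.
\begin{enumerate}
\item[(i)] The density $f_\alpha$ is piecewise rational if and only if $\alpha\ge\sqrt2-1$. For smaller $\alpha$, it is not algebraic on any interval in some left neighbourhood of $\alpha$.
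\item[(ii)] The density $f_\alpha$ has a closed form on some interval if and only if $\alpha>g^2$.
\end{enumerate}
In particular, the conjecture of \cite{CMPT} fails at every matching parameter below $\sqrt2-1$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:constant} and \eqref{eq:density}, every interval has a subinterval on which $f_\alpha(X)$ is a positive multiple of $\Phi_B(X)$ or of $\Phi_B(X+1)$, for a fixed fibre $B$. Algebraic functions have finitely many singular points, so all of the negative assertions follow from Lemma \ref{lem:sing}. For $\alpha\ge\sqrt2-1$, the density is piecewise rational by the results recalled in \S\ref{sec:alpha}.

Lastly, let $g^2<\alpha<\sqrt2-1$, so that $1/\alpha<2+g$. If $x$ is close to $g$, then so are all of the points $x[11\cdots1]$, and only words of the form $11\cdots1$ are admissible. Moreover, $1/\alpha-1/x<1$. Hence $(0,g)$ is the only component of $R_x$, and $f_\alpha$ is rational near $X=g-1$.
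\end{proof}

\subsection{The entropy, revisited}

\begin{thm}\label{thm:entropy}
For $0<\alpha\le1/2$,
\begin{equation}\label{eq:entropy}
\frac{\pi^2}{6h(G_\alpha)}=\log2+\int_\alpha^1\left(\left\lfloor\frac1x\right\rfloor-2\right)\Phi_{A_x}(x)\,dx.
\end{equation}
The function $\alpha\mapsto h(G_\alpha)$ has a closed form on an open interval $J\subset(0,g^2)$ if and only if it is constant on $J$.
\end{thm}
\begin{proof}
Up to null sets, $\G(S)=H\setminus A$, so $\bar\mu(A)=\log2-\bar\mu(S)$. Also, $\bar\mu(R\setminus A)=\int_S(a(x)-1)\,d\bar\mu$. Therefore
\begin{equation}\label{eq:mass}
V(\alpha):=\frac{\pi^2}{6h(G_\alpha)}=\bar\mu(R)=\log2+\int_S(a(x)-2)\,d\bar\mu,
\end{equation}
which is \eqref{eq:entropy}.

Choose an irrational $\alpha_0=[0;a_1,a_2,\dots]\in J$ with unbounded digits, and let $n\ge1$ be least with $G^n(\alpha_0)<\alpha_0$. Since $\alpha_0$ is not periodic, it lies in an open interval $I\subset J$ on which the first $n$ digits are constant, such that $G^j(I)$ is to the right of $I$ for $0<j<n$ and $G^n(I)$ is to the left of $I$. In particular, between two visits to $I$, a $G$-orbit always passes to the left of $I$.

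We claim that $A_x$ is one and the same set $B$ for all $(\alpha,x)\in I\times I$. Otherwise there is a word $w$ which is admissible throughout $I\times I$, and a digit $b$ such that $wb$ is admissible at some but not all points. Then $x[wb]=\alpha$ for some $(\alpha,x)\in I\times I$. The orbit of $x[wb]\in I$ reaches $x\in I$ through points which are all at least $\alpha$, and this is impossible.

Let $\alpha<\alpha'$ lie in $I$, let $S$ and $S'$ be the corresponding sets, and put $E:=[\alpha,\alpha')\times B$. Almost every two-sided $\G$-orbit $(x_l,y_l)$ has only finite runs of indices with $x_l\ge\alpha$, and it visits $S$ at the first, third, \dots\ index of each run. A run containing no $l$ with $x_l\in[\alpha,\alpha')$ is also a run for $\alpha'$. Any other run contains exactly one such $l$ and ends at $l+n-1$; on passing to $\alpha'$, the index $l$ is deleted from it. If $l$ is in an even position of the run, then the visits to $S$ and $S'$ within it coincide. If $l$ is in an odd position, that is, if $(x_l,y_l)\in E$, then the visits at $l,l+2,\dots$ are replaced by visits at $l+1,l+3,\dots$. Thus $\mathbf 1_S-\mathbf 1_{S'}=\sum_{j=0}^{n-1}(-1)^j\mathbf 1_{\G^j(E)}$ almost everywhere, and \eqref{eq:mass} gives
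\begin{equation}\label{eq:variation}
V(\alpha)-V(\alpha')=\kappa\int_\alpha^{\alpha'}\Phi_B(x)\,dx,\qquad\kappa:=\sum_{j=1}^n(-1)^{j-1}(a_j-2).
\end{equation}
(This is a form of the variation formula of \cite{NN} and of Theorem 6 of \cite{KSS}.)

Suppose that the entropy has a closed form on $J$. Being continuous (Theorem 3 of \cite{KSS}), it is then analytic on $J$, and by the stability theorem $V'$ has a closed form too. By \eqref{eq:variation}, $V'=-\kappa\Phi_B$ on $I$, and $\Phi_B$ has uncountably many singular points by Lemma \ref{lem:sing}. Hence $\kappa=0$. So the entropy is constant on $I$, and therefore on $J$. The converse is trivial.
\end{proof}

\begin{eg}
For $\alpha=1/3$, the admissible words are the words over $\{1,2\}$, and $Z=(\sqrt3-1)/2$ for all $x$. Equation \eqref{eq:entropy} becomes
\[\exp\left(\frac{\pi^2}{6h(G_{1/3})}\right)=2\prod_w\frac{(1+\psi_w(0))(2+\psi_w(Z))}{(2+\psi_w(0))(1+\psi_w(Z))},\]
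where $w$ runs through the words of even length over $\{1,2\}$ which do not end in $21$.
\end{eg}

\begin{remark}
Theorem \ref{thm:entropy} concerns the entropy as a function of $\alpha$. It does not decide whether an individual value below $g^2$, such as the product above, can be expressed in classical constants. That part of the entropy problem of \cite{KSS,DKS} remains open.
\end{remark}

\end{document}
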